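# A short proof of the algorithmic Lang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Murray gave a Las Vegas algorithm for solving Lang's equation $c=F(a)^{-1}a$ in a split connected reductive group over a finite field of characteristic greater than 3. We give a short proof of their theorem, uniform in the root system and with a slightly better time bound. Over a field with at least $2\dim G$ elements, a direct count shows that an eigenvector of a random element of the Lie algebra is often a root vector. Smaller fields are reached by taking traces down a tower of quadratic extensions.

## 1. Introduction

Let $k$ be a finite field of size $q$ and characteristic $p>3$, and let $k_i$ be its extension of degree $i$. Let $G$ be a $k$-split connected reductive group of rank $n$, given by its root datum and Steinberg presentation. Let $F$ be the $q$-power Frobenius map.

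**Theorem.** *Let $c\in G(k_r)$, and suppose we are given the order $s$ of $F^{r-1}(c)\cdots F(c)\,c$. Put $m=rs$. Then we can find $a\in G(k_m)$ with $c=F(a)^{-1}a$ in Las Vegas time*
$$O\big(n^9\log^2 n\,\log^2 q\;+\;n^9m\log q\;+\;n^7m^2\log^2 q\big).$$
*In particular, the time is $O(n^9r^2s^2\log^2 n\,\log^2 q)$.*

The last bound is the main theorem of Cohen and Murray [CM, Theorem 1.2]. We read $\log n$ as $\max(1,\log n)$.

### Previous work

Glasby and Howlett [GH] solved the problem for $\mathrm{GL}_n$. For general $G$, Cohen and Murray twist the Lie algebra by $c$ and find a split maximal toral subalgebra and a Chevalley basis of the twisted algebra. They return to $G$ through the automorphism group of the Lie algebra and an isogeny. Their probability estimate counts regular semisimple elements and certain Weyl group elements type by type, using tables and machine computation. They also give a faster method for simple classical groups, which we do not discuss.

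Ryba [R] gave another algorithm for split Cartan subalgebras. As reported in [MW], its bound involves the eleventh power of the rank. Magaard and Wilson [MW] construct a Chevalley basis one Dynkin node at a time, with a bound of $O(n^7\log q)$ field operations for simple algebras. This is a better rank exponent than ours for the Lie algebra step. Their algorithm distinguishes the Cartan types, and its analysis invokes the Weyl group estimate [CM, Corollary 6.3].

### What is new

The new ingredient is the pair of elementary counts in Lemmas 1 and 2. They replace both the theory of toral subalgebras and the Weyl group statistics, that is, Sections 5 and 6 of [CM]. They need no case distinction and no machine computation.

We also never construct a Chevalley basis of the twisted algebra. We modify $c$ only by products of root elements of $G$ itself. Automorphism groups, isogenies and the decomposition into simple factors are therefore not needed.

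Several ideas are borrowed. The twisted Lie algebra and the recursion into a centraliser come from [CM], where rational copies of $\mathfrak{sl}_2$ are also obtained from conjugate root spaces over $k_2$. Averaging is the usual proof of Hilbert's Theorem 90, used algorithmically in [GH]. One-dimensional eigenspaces are used to detect root vectors in [MW]. Lemma 4 is a small instance of the row reduction of [CMT]. We prove what we need of these ideas below.

### Conventions and quoted results

We use the cost model of [CM]. An operation in a field of size $Q$, including drawing a random element, takes time $O(\log Q)$. The fields $k\subseteq k_r\subseteq K:=k_m$ and the integer tables of the root datum are given, and the sizes of these integers are not counted. Our algorithm never returns a wrong answer, and we bound its expected time. Markov's inequality gives the bounded-time form.

Besides textbook structure theory, we use three results.

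* **Lang's existence theorem** [L]. For a connected linear algebraic group $H$ over $k$, the map $a\mapsto F(a)^{-1}a$ is onto $H(\bar k)$. This is used only in the analysis.
* **Eigenvalues.** Over $\mathbb F_Q$, the characteristic polynomial and the kernel of a $d\times d$ matrix can be computed in $O(d^3)$ operations [Co, Chapter 2]. The roots in $\mathbb F_Q$ of a polynomial of degree $d$ can be found in an expected $O(d^2\log d\,\log(dQ))$ operations [GG, Chapter 14].
* **Group arithmetic** [CMT, CHM]. Elements of $G(K)$ have a Bruhat normal form, which is a word of length $O(n^2)$ in the Steinberg generators. Normal forms can be multiplied and inverted in $O(n^3)$ operations in $K$.

## 2. Notation

The facts in this section are standard; see [B, VI.1.8], [Ca] and [S].

Let $T$ be the standard split maximal torus, $B^\pm$ the standard opposite Borel subgroups, $\Phi$ the root system and $W$ the Weyl group. Let $\mathfrak g=\operatorname{Lie}G$, with Chevalley root vectors $e_\alpha$. Its dimension is $d=n+|\Phi|=O(n^2)$. We write $gv$ for the adjoint action of $g\in G$ on $v\in\mathfrak g$.

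The root element $u_\alpha(\tau)$ acts as $\sum_{i=0}^3\tau^i(\operatorname{ad}e_\alpha)^i/i!$. The reflection in $\alpha$ is represented by $\dot w_\alpha=u_\alpha(1)u_{-\alpha}(-1)u_\alpha(1)$. Each Steinberg generator can be applied to a vector in $O(d)$ field operations.

Until Section 5, assume that $G$ is not a torus. Let $\theta$ be the highest root of one irreducible component of $\Phi$, and put
$$e=e_\theta,\qquad f=e_{-\theta},\qquad h=[e,f].$$
The coroot $\theta^\vee$ gives a grading
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2,\qquad \mathfrak g_2=\langle e\rangle,\quad \mathfrak g_{-2}=\langle f\rangle,$$
and $\operatorname{ad}h$ acts on $\mathfrak g_i$ as the scalar $i$. These five scalars are distinct because $p>3$. The dimension of $\mathfrak g_{\pm1}$ is even, because $\beta\mapsto\theta-\beta$ pairs off the roots in $\mathfrak g_1$. Call an eigenvalue *simple* if it has algebraic multiplicity one. We have shown:

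**(A)** For $t\ne0$, the nonzero simple eigenvalues of $\operatorname{ad}(th)$ are exactly $2t$ and $-2t$, with eigenvectors $e$ and $f$.

Let $\Sigma=\{\beta\in\Phi:\langle\beta,\theta^\vee\rangle>0\}$ and $D=|\Sigma|$. Since $\theta$ is dominant, $\Sigma$ consists of positive roots, and the roots orthogonal to $\theta$ are those of a standard Levi subgroup $M\supseteq T$. The group $M$ is split, connected and reductive, and has smaller semisimple rank than $G$.

Let $P^\pm=U^\pm M\supseteq B^\pm$ be the corresponding parabolic subgroups. For any fixed order on $\Sigma$, each element of $U^\pm$ is uniquely a product $\prod_{\beta\in\Sigma}u_{\pm\beta}(\tau_\beta)$. Moreover:

**(B)** The stabilisers in $G$ of the lines $\langle e\rangle$ and $\langle f\rangle$ are $P^+$ and $P^-$. We have $P^+\cap P^-=M$ and $U^\pm\cap P^\mp=1$. The group $U^+$ fixes $e$.

For a finite extension $\kappa$ of $k$, define
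$$R(\kappa)=\{g(te):g\in G(\kappa),\ t\in\kappa^\times\},\qquad C(\kappa)=\{g(th):g\in G(\kappa),\ t\in\kappa^\times\}.$$

## 3. Eigenvectors and traces

We show how to find an element of $C(k)$ using only the Lie algebra structure of $\mathfrak g(k)$. The method will then apply to any isomorphic algebra, even when the isomorphism is unknown.

For $x\in\mathfrak g(\kappa)$, define a random vector $\operatorname{Eig}(x)$ as follows. Choose uniformly a simple eigenvalue of $\operatorname{ad}x$ in $\kappa^\times$, and then choose uniformly a nonzero eigenvector for it in $\mathfrak g(\kappa)$. If there is no such eigenvalue, report failure.

Write $Q=|\kappa|$. Call a random vector $v\in\mathfrak g(\kappa)$, which may also take the value "failure", **$\varepsilon$-good** if
$$\Pr[v=v_0]\ \ge\ \frac{\varepsilon}{Q^D(Q-1)}\qquad\text{for every }v_0\in R(\kappa).$$

**Lemma 1 (large fields).** *If $Q\ge2d$ and $x$ is uniform in $\mathfrak g(\kappa)$, then $\operatorname{Eig}(x)$ is $\frac1{2d}$-good.*

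*Proof.* The distribution of $\operatorname{Eig}(x)$ is invariant under $G(\kappa)$ and under nonzero scalars. So it suffices to show that $\operatorname{Eig}(x)\in\kappa^\times e$ with probability at least $Q^{-D}/(2d)$.

With probability $Q^{-D}$, the element $x$ lies in $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2$. In that case $\operatorname{ad}x$ preserves the filtration by the spaces $\mathfrak g_{\ge i}$. In particular, $[x,e]=\lambda e$ for some $\lambda\in\kappa$.

Replacing $x$ by $x+th$ adds $it$ to every eigenvalue on $\mathfrak g_{\ge i}/\mathfrak g_{>i}$. The eigenvalue of $e$ becomes $\lambda+2t$. Each of the other $d-1$ eigenvalues has the form $\mu+it$, where $\mu\in\bar k$ is independent of $t$ and $-2\le i\le1$. Since $2-i\ne0$ in $\kappa$, there are at most $d$ values of $t$ for which $\lambda+2t$ is zero or is not simple.

So for at least half of the elements of each coset of $\kappa h$ in $\mathfrak p(\kappa)$, the eigenvalue of $e$ is nonzero and simple. It is then chosen with probability at least $1/d$. ∎

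**Lemma 2 (halving the degree).** *Let $\kappa'/\kappa$ be a quadratic extension, with conjugation $v\mapsto\bar v$, and let $Q=|\kappa|$. Suppose that $v\in\mathfrak g(\kappa')$ is $\varepsilon$-good. Put*
$$x=v+\bar v\in\mathfrak g(\kappa),\qquad \varepsilon'=\frac\varepsilon2\cdot\frac{Q-1}{Q+1}.$$
*Then $\operatorname{Eig}(x)$ is $\varepsilon'$-good, and $\Pr[x\in C(\kappa)]\ge\varepsilon'$.*

*Proof.* We have $u_{-\theta}(\tau)e=e-\tau h-\tau^2f$. Let $t\in\kappa^\times$, and let $\mu$ be any of the $Q-1$ nonzero elements of $\kappa'$ with $\bar\mu=-\mu$. Taking $\tau=-t/(2\mu)$ and multiplying by $\mu$ gives
$$v_\mu=\mu e+\frac t2\,h-\frac{t^2}{4\mu}\,f\ \in R(\kappa'),\qquad v_\mu+\bar v_\mu=th.$$
The action of $G(\kappa)$ commutes with conjugation. So every $x_0\in C(\kappa)$ is the trace of at least $Q-1$ elements of $R(\kappa')$, and
$$\Pr[x=x_0]\ \ge\ \frac{(Q-1)\,\varepsilon}{Q^{2D}(Q^2-1)}=\frac{\varepsilon}{Q^{2D}(Q+1)}.$$

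Now consider the $Q^D(Q-1)$ elements $u(th)\in C(\kappa)$ with $u\in U^+(\kappa)$ and $t\in\kappa^\times$. They are distinct: the eigenvalue $2t$ on $e$ determines $t$, and the eigenline $\langle uf\rangle$ for $-2t$ determines $u$, by (B). By (A), on each of them $\operatorname{Eig}$ returns a prescribed vector $v_0\in\kappa^\times e$ with probability $1/(2(Q-1))$.

Applying elements of $G(\kappa)$ gives the same count for every $v_0\in R(\kappa)$. Hence
$$\Pr[x\in C(\kappa)\text{ and }\operatorname{Eig}(x)=v_0]\ \ge\ \frac{Q^D}{2}\cdot\frac{\varepsilon}{Q^{2D}(Q+1)}=\frac{\varepsilon'}{Q^D(Q-1)}.$$
This proves the first assertion. For the second, sum over the $Q^D(Q-1)$ vectors $v_0=u(te)$ with $u\in U^-(\kappa)$ and $t\in\kappa^\times$. These are distinct by (B). ∎

Let $N=2^j$ be the least power of two with $N\ge2$ and $q^N\ge2d$. Then $N=O(\log d)$ and $q^N\le\max(q^2,4d^2)$. Construct the tower $k\subset k_2\subset k_4\subset\dots\subset k_N$ by adjoining square roots of nonsquares, found by random sampling. This takes an expected $O(N\log q)$ field operations, which is negligible below.

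> **Trial.** Choose $x\in\mathfrak g(k_N)$ uniformly. For $i=N,N/2,\dots,2$, compute $v=\operatorname{Eig}(x)$ over $k_i$ and replace $x$ by $v+\bar v\in\mathfrak g(k_{i/2})$. Return $x$, unless some call to $\operatorname{Eig}$ has failed.

**Proposition 3.** *A trial returns an element of $C(k)$ with probability at least $1/(4dN)$. Given the structure constants of $\mathfrak g(k)$ in any basis, it takes expected time $O(d^3N\log^2q)$.*

*Proof.* By Lemmas 1 and 2, and since $q\ge5$, the probability is at least
$$\frac1{2d}\prod_{i=0}^{j-1}\frac12\left(1-\frac2{q^{2^i}+1}\right)\ \ge\ \frac1{2dN}\left(1-2\sum_{i\ge1}5^{-i}\right)=\frac1{4dN}.$$
Over $k_i$, forming $\operatorname{ad}x$ and computing $\operatorname{Eig}(x)$ takes an expected
$$O\big(d^3+d^2\log d\,\log(dq^N)\big)=O(d^3\log q)$$
operations. Each takes time $O(i\log q)$, and the degrees $i$ sum to less than $2N$. ∎

## 4. Moving two vectors to standard position

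**Lemma 4.** *Given $y,z\in\mathfrak g(K)$, we can decide in $O(d^2)$ operations in $K$ whether some $g\in G(K)$ satisfies*
$$gy\in K^\times e,\qquad gz\in K^\times f. \tag{1}$$
*If so, we find such a $g$ as a product of $O(d)$ root elements.*

*Proof.* We give a procedure that works when a solution $g_0$ exists. On arbitrary input, we reject if a step cannot be carried out or if the result fails (1). "Weight" means $T$-weight.

*Step 1: move $y$ into $K^\times U^-(K)e$.* By the Bruhat decomposition $G=\bigcup_wB^-\dot wB^+$, every vector of $R(K)$ lies in $K^\times B^-(K)e_\gamma$ for some $\gamma\in W\theta$. This $\gamma$ is the unique weight of greatest height occurring in the vector.

Read off $\gamma$ for $y$. Move it to $\theta$ by at most $d$ simple reflections, each raising its height, and apply their representatives to $y$. The new vector lies in $R(K)$ and has a nonzero component of weight $\theta$. Since $\theta$ is the highest element of $W\theta$, this vector lies in $K^\times B^-(K)e\subseteq K^\times U^-(K)e$.

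*Step 2: move $y$ into $K^\times e$.* List $\Sigma$ as $\beta_1,\dots,\beta_D$ by nondecreasing height. Suppose that the current vector has the form
$$\lambda\,u_{-\beta_i}(\tau_i)\cdots u_{-\beta_D}(\tau_D)\,e,\qquad\lambda\ne0,$$
as it does initially with $i=1$. Its component of weight $\theta$ is $\lambda e$. Its component of weight $\theta-\beta_i$ is $\lambda\tau_i[e_{-\beta_i},e]$, because a sum of two or more roots from $\beta_i,\dots,\beta_D$ has greater height than $\beta_i$. The bracket $[e_{-\beta_i},e]$ is nonzero, since
$$[e_{\beta_i},[e_{-\beta_i},e]]=\langle\theta,\beta_i^\vee\rangle e\qquad\text{and}\qquad\langle\theta,\beta_i^\vee\rangle\in\{1,2,3\}.$$
So we can read off $\tau_i$, apply $u_{-\beta_i}(-\tau_i)$, and pass to $i+1$. Together, Steps 1 and 2 produce $g_1\in G(K)$ with $g_1y\in K^\times e$.

*Step 3: move $z$ into $K^\times f$.* By (B), $g_1g_0^{-1}\in P^+(K)$. Therefore $g_1z\in K^\times P^+(K)f=K^\times U^+(K)f$. Step 2, with the signs of all roots reversed, finds $u\in U^+(K)$ with $ug_1z\in K^\times f$. Since $u$ fixes $e$, the element $g=ug_1$ satisfies (1).

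We have applied $O(d)$ root elements, each at a cost of $O(d)$ operations. ∎

## 5. Proof of the theorem

Call $c\in G(K)$ *admissible* if $F^{m-1}(c)\cdots F(c)\,c=1$. The input is admissible, because this product equals $(F^{r-1}(c)\cdots F(c)\,c)^s$. We solve Lang's equation for every admissible $c$, by induction on the semisimple rank.

By Lang's theorem, $c=F(a_0)^{-1}a_0$ for some unknown $a_0\in G(\bar k)$. The product defining admissibility telescopes to $F^m(a_0)^{-1}a_0$, so $a_0\in G(K)$.

### Averaging

Let $V$ be a representation of $G$ over $k$. On $V(K)$ define
$$\sigma(v)=c^{-1}F(v)=a_0^{-1}F(a_0v).$$
The fixed set of $\sigma$ is $a_0^{-1}V(k)$, and
$$\sum_{i=0}^{m-1}\sigma^i(v)=a_0^{-1}\operatorname{Tr}_{K/k}(a_0v). \tag{2}$$
The trace is $k$-linear and surjective. So if $v$ is uniform in $V(K)$, then (2) is uniform in $a_0^{-1}V(k)$. The left side is computed from $c$ alone.

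### The base case

Suppose that $G=T$ and $c=(c_1,\dots,c_n)$. Apply (2) to the one-dimensional representation given by the $i$th coordinate. After an expected $O(1)$ attempts, we obtain $v_i\ne0$ with $v_i^q=c_iv_i$. Then $a=(v_1^{-1},\dots,v_n^{-1})$ is a solution. The expected time is $O(nm^2\log^2q)$.

### The inductive step

Suppose that $G\ne T$. Take $V=\mathfrak g$, and let $E=a_0^{-1}\mathfrak g(k)$ be the fixed set of $\sigma$. It is a Lie algebra over $k$, and $a_0:E\to\mathfrak g(k)$ is an isomorphism. The algorithm is as follows.

1. Sample elements of $E$ by (2) until they span. Select a basis and compute its structure constants.
2. Run a trial in $E$, obtaining $x\in E$. Compute $y=\operatorname{Eig}(x)$, with eigenvalue $\lambda$, and a nonzero $z\in E$ with $[x,z]=-\lambda z$. Apply Lemma 4 to $y,z\in\mathfrak g(K)$. If anything fails, repeat this step. Otherwise we have $g$ satisfying (1).
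3. Compute $c'=F(g)\,c\,g^{-1}$. Recursively find $b\in M(K)$ with $c'=F(b)^{-1}b$. Return $a=bg$.

**Probability of success.** The trial uses only the Lie algebra structure. By Proposition 3, with probability at least $1/(4dN)$ we have $a_0x=g_0(th)$ for some $g_0\in G(k)$ and $t\in k^\times$.

In that event, (A) shows that $y$ and $z$ exist and that $\lambda=\pm2t$. Replacing $(g_0,t)$ by $(g_0\dot w_\theta,-t)$ if necessary, we may assume that $\lambda=2t$. Then $g_0^{-1}a_0\in G(K)$ satisfies (1), so Lemma 4 succeeds. Thus step 2 takes an expected $O(dN)$ independent attempts.

**Correctness.** Let $g$ be any output of step 2, and write $gy=\mu e$. Since $y\in E$, we have $cy=F(y)$. Hence
$$c'(\mu e)=F(g)\,cy=F(gy)=\mu^qe.$$
So $c'$ stabilises $\langle e\rangle$. The same argument with $z$ shows that it stabilises $\langle f\rangle$. By (B), $c'\in M(K)$. It is admissible, because
$$F^{m-1}(c')\cdots F(c')\,c'=F^m(g)\,\big(F^{m-1}(c)\cdots F(c)\,c\big)\,g^{-1}=1.$$
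The recursive call is therefore valid, and
$$F(bg)^{-1}bg=F(g)^{-1}c'g=c.$$
Since $M$ is a standard Levi subgroup, the Bruhat normal form of $c'$ involves only generators of $M$. All group arithmetic can thus be done in the original group.

**Running time.** Recall that $d=O(n^2)$, that $N=O(\log n)$, and that an operation in $K$ takes time $O(m\log q)$.

*Step 1.* The matrix of $c^{-1}$ on $\mathfrak g$ costs $O(n^2d^2)$ operations in $K$. One sample (2) costs $O(m(d^2+d\log q))$ operations. An expected $O(d)$ samples suffice, since a sample avoids any given proper subspace of $E$ with probability at least $1-1/q$. Linear independence can be tested over $K$, because $E=a_0^{-1}\mathfrak g(k)$.

If $A$ is the matrix whose columns are the basis vectors $v_i$, then the structure constants are the entries of the $d$ matrices $A^{-1}(\operatorname{ad}v_i)A$. These cost $O(d^4)$ operations in $K$. So step 1 takes expected time
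$$O(n^6m^2\log^2q+n^8m\log q).$$

*Step 2.* In each attempt, the trial and the computation of $y$ and $z$ take expected time $O(d^3N\log^2q)$. Converting $y$ and $z$ to standard coordinates and applying Lemma 4 costs $O(d^2)$ operations in $K$. Multiplying by the expected number $O(dN)$ of attempts gives
$$O(n^8\log^2n\,\log^2q+n^6m\log n\,\log q).$$

*Step 3.* Applying $F$ to the $O(n^2)$ letters of $g$ costs $O(n^2\log q)$ operations in $K$. Each letter is the conjugate of a simple root element by $O(n^2)$ representatives of simple reflections. So $c'$ and $bg$ require at most $O(n^4)$ group operations, or $O(n^7)$ operations in $K$. Apart from the recursive call, this is within the bound for step 1.

The semisimple rank decreases at each call, so we reach $T$ after at most $n$ calls. The total expected time is
$$O\big(n^9\log^2n\,\log^2q+n^9m\log q+n^7m^2\log^2q\big),$$
as claimed. ∎
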